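\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\defeq}{\triangleq}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title{Universally Decodable Matrices from Pascal's Rule Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Universally decodable matrices allow a message to be recovered from any
  sufficiently large collection of prefixes of $L$ parallel transmissions.
  Vontobel and Ganesan showed that Pascal's triangle yields such matrices
  over $\GF{q}$, of every size, whenever $L \leq q+1$. The usual proof turns
  the message into a polynomial, identifies the transmitted symbols with its
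  Taylor coefficients, and counts roots with multiplicity. We prove the same
  result by one short induction whose only input is Pascal's rule. The
  induction shows that a linear relation among the received rows would be an
  eigenvector of one matrix for two different eigenvalues. No polynomials,
  derivatives, multiplicities, or determinants are needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $L$ and $n$ are positive integers, $q$ is a prime power, and $[M]$
is the set of integers $j$ with $0 \leq j < M$. Tavildar and
Viswanath~\cite{TV} were led to the following problem by their work on slow
fading channels. A sender who holds $\vect{u} \in \GF{q}^n$ transmits
$\matr{A}_{\ell} \vect{u}$ over channel $\ell \in [L]$, where
$\matr{A}_{\ell}$ is a fixed $n \times n$ matrix. Only the first $k_{\ell}$
symbols get through, and the sender does not know the numbers $k_{\ell}$. If
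$\vect{u}$ can be recovered whenever at least $n$ symbols arrive in total,
then $\matr{A}_0, \ldots, \matr{A}_{L-1}$ are called universally decodable
matrices (UDMs).

For $n \geq 2$, Ganesan and Boston~\cite{GB} proved that UDMs require
$L \leq q+1$. Vontobel and Ganesan~\cite{VG05} attained this bound for all $n$
and $q$ with matrices built from Pascal's triangle, using Hasse derivatives in
the proof. They later observed~\cite{GV06,VG06} that the construction is
essentially that of the codes of Rosenbloom and Tsfasman~\cite{RT}. Pascal
matrices play the same role in the low-discrepancy sequences of
Faure~\cite{Faure} and Niederreiter~\cite{Nied}. In each setting the heart of
the matter is the classical fact that a confluent Vandermonde matrix is
invertible.

The simplest earlier proof that we know is the one in~\cite{GV06}; its second
half is also the standard proof of uniqueness in Hermite interpolation, see
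e.g.~\cite[Lemma~2.2]{BT}. It regards $\vect{u}$ as a polynomial $u(X)$ and
rests on two auxiliary results.
\begin{itemize}
  \item[(a)] Taylor expansion in arbitrary characteristic: a Pascal matrix
    with parameter $\beta$ maps $\vect{u}$ to the coefficients of $u(X)$ in
    powers of $X-\beta$. Hence $k$ initial zeros mean that $(X-\beta)^k$
    divides $u(X)$.
  \item[(b)] The root bound with multiplicities: powers of distinct linear
    polynomials are coprime, so their product divides $u(X)$, and a non-zero
    $u(X)$ has at least the degree of this product.
\end{itemize}
Other proofs bring the matrix into triangular form, either with the Newton
basis or by row and column reduction, cf.~\cite{LL}.

The proof given here dispenses with (a) and (b), and it puts no other
auxiliary result in their place. Take a linear relation among the received
rows and subtract $\gamma$ times each column from the next one, where $\gamma$
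is the parameter of one of the channels involved. By Pascal's rule the outcome
is a relation for a smaller instance, which is trivial by induction. Doing
this for two channels and subtracting gives back a non-zero multiple of the
original relation, which is therefore trivial too. For a reader who takes (a)
and (b) for granted, root counting is about equally brief. The simplification
is that the few lines below are the entire argument, starting from the
recursion that defines the matrices.

The ingredients are classical. The column operation is the usual one for
Vandermonde matrices and linear recurrences. Comparing two smaller instances
is the idea behind the interpolation scheme of Aitken and
Neville~\cite{Aitken,Neville}, of which our induction step is a transposed
form. Our contribution is only to combine these so that no polynomials and no
row reduction remain. We are not aware of an earlier proof of the UDMs
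property along these lines.

Sec.~\ref{sec:udms} recalls the definition of UDMs and the bound on $L$.
Sec.~\ref{sec:construction} states the main result and comments on it, and
Sec.~\ref{sec:conclusions} concludes. The complete proof is in
Sec.~\ref{sec:proof}.

\section{Universally Decodable Matrices}
\label{sec:udms}

Rows and columns are numbered starting with zero, and $[\matr{A}]_{i,t}$ is
the entry of $\matr{A}$ in row $i$ and column $t$. We write $\matr{I}_n$ for
the identity matrix of size $n$, and $\matr{J}_n$ for the matrix obtained from
it by reversing the order of the rows.

\begin{Definition}[\cite{TV}]
  \label{def:udms}
  Matrices $\matr{A}_0, \ldots, \matr{A}_{L-1} \in \GF{q}^{n \times n}$ are
  \emph{$(L,n,q)$-UDMs} if the following holds for all integers
  $0 \leq k_0, \ldots, k_{L-1} \leq n$ whose sum is at least $n$: stacking the
  first $k_{\ell}$ rows of $\matr{A}_{\ell}$ for all $\ell \in [L]$ gives a
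  matrix of rank $n$.
\end{Definition}

Additional rows cannot lower the rank, so only tuples with sum exactly $n$
have to be considered. The next lemma is not used in the proof of the main
result. We include it, with the argument from~\cite{GV06}, because it shows
that the main result covers all feasible parameters with $n \geq 2$.

\begin{Lemma}[\cite{GB}]
  \label{lemma:bound}
  If $n \geq 2$ and $(L,n,q)$-UDMs exist, then $L \leq q+1$.
\end{Lemma}

\begin{proof}
  The quotient of $\GF{q}^n$ by the span of the first $n-2$ rows of
  $\matr{A}_0$ is a plane. By Def.~\ref{def:udms}, row $n-2$ of $\matr{A}_0$
  and the top rows of $\matr{A}_1, \ldots, \matr{A}_{L-1}$ are pairwise
  linearly independent in this plane. A plane over $\GF{q}$ has only $q+1$
  one-dimensional subspaces.
\end{proof}

\section{The Explicit Construction of UDMs}
\label{sec:construction}

Binomial coefficients are computed in the integers and then mapped into the
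field. As usual, $\binom{t}{i} = 0$ for $i > t \geq 0$.

\begin{Proposition}[Vontobel and Ganesan~\cite{VG05}]
  \label{prop:main}
  Let $\alpha$ be a primitive element of $\GF{q}$ and let $L \leq q+1$. For
  every $n \geq 1$, define $n \times n$ matrices by
  \begin{align*}
    \matr{A}_0 \defeq \matr{I}_n, \qquad
    \matr{A}_1 \defeq \matr{J}_n, \qquad
    [\matr{A}_{\ell+2}]_{i,t} \defeq \binom{t}{i} \alpha^{\ell(t-i)}
    \quad \big( \ell \in [L-2], \ i,t \in [n] \big).
  \end{align*}
  Then $\matr{A}_0, \ldots, \matr{A}_{L-1}$ are $(L,n,q)$-UDMs.
\end{Proposition}

\begin{proof}
  See Sec.~\ref{sec:proof}. The following example shows the induction step in
  a small case.
\end{proof}

\begin{Example}
  \label{ex:step}
  Let $q = n = 3$, $L = 4$, and $\alpha = 2$. Take two rows of $\matr{A}_2$
  and one row of $\matr{A}_3$, and suppose that
  \begin{align*}
    a \cdot (1,1,1) + b \cdot (0,1,2) + c \cdot (1,2,1) = (0,0,0).
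  \end{align*}
  Apply the map $(f_0,f_1,f_2) \mapsto (f_1 - \gamma f_0, \, f_2 - \gamma
  f_1)$ for $\gamma = 1$ and for $\gamma = 2$. The results are
  \begin{alignat*}{4}
    b \cdot (1,1)     &{}+{}& 0 \cdot (0,1) &{}+{}& c \cdot (1,2) &{}={}& (0,0), \\
    (b-a) \cdot (1,1) &{}-{}& b \cdot (0,1) &{}+{}& 0 \cdot (1,2) &{}={}& (0,0).
  \end{alignat*}
  Once the zero term is dropped, each line is a relation for the construction
  with $n = 2$. If that case is known, both $(b,0,c)$ and $(b-a,-b,0)$ vanish.
  Their difference is $(a,b,c)$.
\end{Example}

Some comments on the proof are in order; none of them is needed to verify it.
\begin{itemize}

  \item The element $\alpha$ serves only to list distinct field elements. The
    proof applies over any field and to any distinct parameters, and it never
    refers to the characteristic.

  \item Let $\matr{T}$ be the block diagonal matrix with one lower triangular
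    Jordan block of size $k_{\beta}$ for each parameter $\beta$. Pascal's rule
    says that $\matr{T}$ carries each column of the stacked Pascal rows to the
    next column. This link with Jordan matrices is well known, cf.~\cite{LL}.
    For the row vector $\vect{c}$ of coefficients of a relation,
    Eq.~\eqref{eq:eigen} below reads $\vect{c} \matr{T} = \gamma \vect{c}$.
    Passing from a rank defect to a left eigenvector is familiar from the
    controllability test of Hautus~\cite{Hautus}. Here the induction provides
    two eigenvalues for the same vector, so the eigenvectors of $\matr{T}$
    never have to be determined.

  \item The Aitken--Neville scheme builds an interpolating polynomial as
    \begin{align*}
      \frac{(X-\gamma) \, u_{\gamma}(X) - (X-\delta) \, u_{\delta}(X)}
           {\delta - \gamma},
    \end{align*}
    where $u_{\gamma}$ and $u_{\delta}$ solve the problems with the last
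    condition at $\gamma$, respectively at $\delta$, omitted; see~\cite{Floater}
    for repeated nodes. We use the same two smaller problems, but we apply
    them to relations among the rows. Then nothing has to be constructed, and
    no interpolation conditions have to be checked.

\end{itemize}

\section{Conclusions}
\label{sec:conclusions}

The universal decodability of the Pascal matrices, for all $n$, $q$, and
$L \leq q+1$, follows from Pascal's rule and the fact that a non-zero vector
cannot be an eigenvector for two eigenvalues. The polynomial description
remains useful for decoding~\cite{VG06}, but the rank condition can be
established without it.

\appendix

\section{Proof of Proposition~\ref{prop:main}}
\label{sec:proof}

For $\beta \in \GF{q}$ and integers $i$ and $t \geq 0$, put
$p_{\beta,i}(t) \defeq \binom{t}{i} \beta^{t-i}$ if $0 \leq i \leq t$ (with
$0^0 = 1$), and $p_{\beta,i}(t) \defeq 0$ otherwise. Pascal's rule
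$\binom{t+1}{i} = \binom{t}{i} + \binom{t}{i-1}$ becomes
\begin{align}
  p_{\beta,i}(t+1) = \beta \, p_{\beta,i}(t) + p_{\beta,i-1}(t).
  \label{eq:pascal}
\end{align}

\begin{Lemma}
  \label{lemma:key}
  Let $k_{\beta}$, $\beta \in \GF{q}$, be non-negative integers with sum $m$,
  and let $c_{\beta,i} \in \GF{q}$. If
  \begin{align*}
    f(t) \defeq \sum_{\beta} \sum_{i \in [k_{\beta}]}
                  c_{\beta,i} \, p_{\beta,i}(t)
  \end{align*}
  vanishes for all $t \in [m]$, then all the coefficients $c_{\beta,i}$ are
  zero.
\end{Lemma}

\begin{proof}
  We use induction on $m$. If at most one $k_{\beta}$ is positive, in
  particular if $m \leq 1$, the equations $f(t) = 0$ form a triangular system
  with unit diagonal, and we are done.

  Otherwise, set $c_{\beta,k_{\beta}} \defeq 0$ for all $\beta$, and take any
  $\gamma$ with $k_{\gamma} > 0$. By~\eqref{eq:pascal}, for $t \in [m-1]$,
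  \begin{align*}
    0 = f(t+1) - \gamma f(t)
      = \sum_{\beta} \sum_{i \in [k_{\beta}]}
          \big( (\beta - \gamma) \, c_{\beta,i} + c_{\beta,i+1} \big) \,
          p_{\beta,i}(t).
  \end{align*}
  The coefficient with $(\beta,i) = (\gamma, k_{\gamma}-1)$ is zero. Hence the
  induction hypothesis applies, with $k_{\gamma}$ lowered by one, and shows
  that all the other coefficients are zero as well:
  \begin{align}
    \beta \, c_{\beta,i} + c_{\beta,i+1} = \gamma \, c_{\beta,i}
    \qquad \big( \beta \in \GF{q}, \ i \in [k_{\beta}] \big).
    \label{eq:eigen}
  \end{align}
  The left-hand side does not depend on $\gamma$, and there are at least two
  choices for $\gamma$. Therefore $c_{\beta,i} = 0$.
\end{proof}

Now let $k_0 + \cdots + k_{L-1} = n$ and $m \defeq n - k_1$ (with
$k_1 \defeq 0$ if $L = 1$). The matrices
$\matr{A}_0, \matr{A}_2, \ldots, \matr{A}_{L-1}$ have the entries
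$p_{\beta,i}(t)$ for $\beta = 0, \alpha^0, \ldots, \alpha^{L-3}$,
respectively. These values are distinct because $L-2 \leq q-1$. With the rows
taken from $\matr{A}_1$ placed last, the stacked matrix is
\begin{align*}
  \begin{pmatrix}
    \matr{M} & * \\
    \matr{0} & \matr{J}_{k_1}
  \end{pmatrix},
\end{align*}
where the $m \times m$ block $\matr{M}$ has linearly independent rows by
Lemma~\ref{lemma:key}. So the stacked matrix has rank $n$. \qed

\begin{thebibliography}{99}

\bibitem{TV}
S.~Tavildar and P.~Viswanath, ``Approximately universal codes over slow fading
channels,'' arXiv:cs/0512017, 2005.

\bibitem{GB}
A.~Ganesan and N.~Boston, ``Universally decodable matrices,'' in \emph{Proc.\
43rd Allerton Conference on Communication, Control, and Computing},
Monticello, IL, 2005.

\bibitem{VG05}
P.~O. Vontobel and A.~Ganesan, ``An explicit construction of universally
decodable matrices,'' arXiv:cs/0508098, 2005.

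\bibitem{GV06}
A.~Ganesan and P.~O. Vontobel, ``On the existence of universally decodable
matrices,'' arXiv:cs/0601066, 2006.

\bibitem{VG06}
P.~O. Vontobel and A.~Ganesan, ``On universally decodable matrices for
space-time coding,'' arXiv:cs/0601075, 2006.

\bibitem{RT}
M.~Yu. Rosenbloom and M.~A. Tsfasman, ``Codes for the $m$-metric,''
\emph{Problems of Information Transmission}, vol.~33, pp.~45--52, 1997.

\bibitem{Faure}
H.~Faure, ``Discr\'epance de suites associ\'ees \`a un syst\`eme de
num\'eration (en dimension $s$),'' \emph{Acta Arithmetica}, vol.~41,
pp.~337--351, 1982.

\bibitem{Nied}
H.~Niederreiter, ``Point sets and sequences with small discrepancy,''
\emph{Monatshefte f\"ur Mathematik}, vol.~104, pp.~273--337, 1987.

\bibitem{BT}
S.~Bossoney and M.~Troyanov, ``A direct approach to Hermite interpolation,''
arXiv:2607.17998, 2026.

\bibitem{LL}
C.-K. Li and J.~C.-H. Lin, ``Confluent Vandermonde matrix and related
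topics,'' arXiv:2403.01474, 2024. (The two arguments mentioned appear in
different versions of this preprint.)

\bibitem{Aitken}
A.~C. Aitken, ``On interpolation by iteration of proportional parts, without
the use of differences,'' \emph{Proc.\ Edinburgh Math.\ Soc.} (2), vol.~3,
pp.~56--76, 1932.

\bibitem{Neville}
E.~H. Neville, ``Iterative interpolation,'' \emph{J.\ Indian Math.\ Soc.},
vol.~20, pp.~87--120, 1934.

\bibitem{Hautus}
M.~L.~J. Hautus, ``Controllability and observability conditions of linear
autonomous systems,'' \emph{Indagationes Mathematicae}, vol.~31,
pp.~443--448, 1969.

\bibitem{Floater}
M.~S. Floater, ``Hermite interpolation,'' lecture notes, University of Oslo,
2014.

\end{thebibliography}

\end{document}
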